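\documentclass[11pt]{amsart}
\usepackage{fullpage, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Uniqueness of conditional expectations]{Uniqueness of conditional expectations onto\\ arbitrary maximal abelian *-subalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a unique conditional expectation from a von Neumann algebra onto a maximal abelian *-subalgebra is always normal. Uniqueness is equivalent to paving by infinite partitions. For a singly-generated subalgebra of an algebra of any type, it is equivalent to generation by abelian projections. In general it is strictly weaker than the Kadison--Singer property: we construct a maximal abelian *-subalgebra of a $\mathrm{II}_1$ factor that has a unique conditional expectation, although the pure states with more than one extension are dense.
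\end{abstract}

\maketitle

\section{Introduction}

We consider a maximal abelian *-subalgebra (MASA) $\A$ of a von Neumann algebra $\N$. Neither algebra is assumed to be separable or $\sigma$-finite. A \textit{conditional expectation} (CE) will mean a norm-one projection of $\N$ onto $\A$, normal or not. CEs always exist, and our subject is the question posed by Akemann and Sherman in \cite{AS}: for which inclusions is there only one?

Kadison and Singer \cite{KS} gave the answer for $\B(\ell^2)$. The main theorem of \cite{AS} covers singly-generated $\A$ in semifinite $\N$: the CE is unique exactly when $\A$ contains abelian projections of $\N$ with sum 1. Popa and Vaes \cite[Theorem 3.3]{PV} reached the same conclusion for all $\N$ with separable predual, including type III. Pitts and Zarikian \cite{PZ} treated abelian subalgebras in the separable case, as well as $\B(H)$ for arbitrary $H$, and gave a general order-theoretic criterion. In all the cases just classified, uniqueness coincides with the \textit{Kadison--Singer property}, that every pure state of $\A$ has only one state extension. This rests on the theorem of Marcus, Spielman and Srivastava \cite{MSS}.

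Without separability, abelian projections are no longer the answer. Popa \cite{Po} showed that ultrapowers of singular MASAs in $\mathrm{II}_1$ factors have the Kadison--Singer property, and hence a unique CE. The recent proof of the Popa--Vaes paving conjecture \cite{OAI} extends this to ultrapowers of all $\sigma$-finite MASAs with a normal CE. Two basic questions remain. Must a unique CE be normal? This is the key step in \cite{AS}, where it is proved under a countability hypothesis. And does uniqueness of the CE imply the Kadison--Singer property? It is noted in \cite{AS} that this implication is not known.

We settle both. A unique CE is always normal (Theorem \ref{T:normal}). We also construct singular extensions of normal states by one argument that works in all types and all cardinalities (Theorem \ref{T:singular}). These results lead to a version of the main theorem of \cite{AS} for arbitrary inclusions (Theorem \ref{T:main}). In particular, the criterion by abelian projections holds for any singly-generated $\A$ in any $\N$, and for any $\A$ in a type I algebra. The abelian algebras for which this criterion is always valid are precisely the direct sums of singly-generated ones (Corollary \ref{T:sharp}). The second question has a negative answer. There is a MASA in a $\mathrm{II}_1$ factor, generated by $\aleph_1$ projections, that has a unique CE but fails the Kadison--Singer property in every corner (Theorem \ref{T:example}). No additional set-theoretic axioms are used.

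\section{Background}

Every CE is a positive $\A$-bimodule map. Every positive functional on $\N$ is uniquely the sum of a normal and a singular positive functional. A positive functional is singular if and only if each nonzero projection dominates a nonzero projection in its kernel, and the singular functionals form a norm-closed $\N$-bimodule (\cite[Sections III.2--3]{T}). We call $\varphi \in \N^*$ \textit{$\A$-central} if $\varphi(ax)=\varphi(xa)$ for $a\in\A$, $x \in \N$. The support of a normal $\A$-central positive functional commutes with the unitaries of $\A$, so it belongs to $\A$. ``Abelian projection'' always means abelian in $\N$. A projection $p\in\A$ is abelian if and only if $p\N p=\A p$.

As in \cite{AS}, let $W$ be the set of finite partitions of 1 into projections of $\A$, directed by refinement, and put
$$x_F=\sum_{p\in F}pxp, \qquad \varphi_F(x)=\varphi(x_F), \qquad F\in W,\ x\in\N,\ \varphi\in\N^*.$$
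Then $(x_F)_G=x_{F\vee G}$, where $F\vee G$ is the common refinement. Point-weak* cluster points of the net $(x\mapsto x_F)_{F\in W}$ are CEs, and are called \textit{proper}. By compactness, $E$ is the only proper CE if and only if $x_F\to E(x)$ weak* for every $x$. An operator $x$ is \textit{pavable} if $\inf_F\dist(x_F,\A)=0$.

We will quote the following results.

\begin{theorem}\label{T:facts} ${}$
\begin{enumerate}
\item A normal CE is faithful, and it is the only proper CE $($see \cite[Theorem 2.1]{AS}$)$.
\item If $\psi$ is a faithful normal state of $\A$, then $E\mapsto\psi\circ E$ is a bijection from the CEs onto the $\A$-central state extensions of $\psi$, and $E$ is normal if and only if $\psi\circ E$ is $($\cite[Theorem 2.1]{AS}$)$.
\item If $\N$ is type I and there is a normal CE, then $\A$ contains abelian projections with sum $1$ $($\cite[Theorem 4.1]{AS}$)$.
\item The Kadison--Singer property holds if and only if every operator is pavable, and then the CE is unique $($\cite{KS}, \cite[Theorem 3.4 and Remark 3.5]{AS}$)$.
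\item For each $\eps>0$ there is $r$ with the following property. For any finite self-adjoint matrix $x$ with zero diagonal, there are diagonal projections $P_1,\dots,P_r$ with sum $1$ such that $\|P_kxP_k\|\le\eps\|x\|$ for all $k$ $($\cite{MSS}$)$.
\end{enumerate}
\end{theorem}

The next lemma is a substitute for taking the supremum of a sequence of small projections.

\begin{lemma}\label{T:join}
Given a sequence $(y_n)$ in a von Neumann algebra, there is an element $0\le g\le1$ of the algebra such that $y_n^*(1-g)y_n\le1$ for all $n$, and $\|\Theta(g)\|\le\sum_n\|\Theta(y_ny_n^*)\|$ for every normal positive map $\Theta$. If $z$ is a projection with $zy_n=y_n$ for all $n$, then $g=zgz$.
\end{lemma}

\begin{proof}
Put $h_m=\sum_{n\le m}y_ny_n^*$. The operators $1-(1+h_m)^{-1}\le h_m$ increase with $m$; let $g$ be their supremum. Then $y_n^*(1-g)y_n\le y_n^*(1+y_ny_n^*)^{-1}y_n\le1$. The other assertions are immediate.
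\end{proof}

\section{Uniqueness always implies normality}

The following theorem is proved in \cite[Theorem 3.1]{AS} when $\A$ is the relative commutant of countably many of its projections. That proof uses a property of weak* convergent \textit{sequences} in $\N^*$ that fails for nets.

\begin{theorem}\label{T:normal}
For any MASA $\A\subseteq\N$ and any CE $E$, the following are equivalent:
\begin{enumerate}
\item $E$ is the only proper CE;
\item $\|\varphi_F-\varphi\circ E\|\to0$ along $W$ for every $\varphi\in\N_*$;
\item $E$ is normal.
\end{enumerate}
In particular, a unique CE is normal and faithful.
\end{theorem}

Our replacement for the sequential argument is a transfinite construction of almost disjoint averages, similar in spirit to the nonuniqueness proofs for invariant means in \cite{RT,Kr}. The idea of composing a CE with a limit of averages appears in \cite[Theorem 1.2]{Po}.

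\begin{lemma}\label{T:absorb}
Suppose that $x_F\to E(x)$ weak* for all $x$. If $\Phi$ is the point-weak* limit of any net of maps $x\mapsto x_{G_i}$, $G_i\in W$, then $E\circ\Phi=E$.
\end{lemma}

\begin{proof}
Let $V$ be a closed weak* neighborhood of $E(x)$, and choose $F_0$ so that $x_F\in V$ for $F\ge F_0$. For such $F$ we have $\Phi(x)_F=\lim_i x_{G_i\vee F}\in V$. Taking the limit in $F$ gives $E(\Phi(x))\in V$.
\end{proof}

\begin{lemma}\label{T:hump}
Suppose that $\N\neq0$ and that $x_F\to E(x)$ weak* for all $x$. Then $\psi\circ E$ cannot be singular for every normal state $\psi$ of $\A$.
\end{lemma}

\begin{proof}
Assume that all these states are singular. Let $\kappa$ be the least infinite cardinal for which there are normal states $(\varphi_i)_{i<\kappa}$ of $\N$, with repetitions allowed, such that
$$f=\bigvee_{i<\kappa}\supp\varphi_i \quad\text{satisfies}\quad E(f)\ne0.$$
Such cardinals exist because 1 is a supremum of supports. Fix these $\varphi_i$ and $f$.

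We claim that for any normal states $\rho_\alpha$ of $\N$ and any numbers $\eps_\alpha>0$, indexed by $\alpha<\kappa$, there are $F_\alpha\in W$ and mutually orthogonal projections $g_\alpha\in\N$ with
\begin{equation}\label{E:hump}
(\rho_\alpha)_{F_\alpha}(g_\alpha)>1-\eps_\alpha,\qquad\alpha<\kappa.
\end{equation}
The construction is recursive, and we write $\omega_\alpha$ for the normal state $(\rho_\alpha)_{F_\alpha}$.

Suppose first that $\kappa$ is uncountable. At stage $\alpha$ put $h_\alpha=\bigvee_{\beta<\alpha}\supp\omega_\beta$. Minimality of $\kappa$ gives $E(h_\alpha)=0$, so $\rho_\alpha((h_\alpha)_F)\to0$. Choose $F_\alpha$ with $\omega_\alpha(h_\alpha)<\eps_\alpha$. Since $\omega_\alpha(h_{\alpha+1})=1$, we may take $g_\alpha=h_{\alpha+1}-h_\alpha$.

Suppose next that $\kappa=\aleph_0$. The functional $\sigma=\sum_\alpha2^{-\alpha}\rho_\alpha\circ E$ is singular, and we choose all $g_\alpha$ in its kernel. At stage $\alpha$ put $h=\sum_{\beta<\alpha}g_\beta$. Then $\rho_\alpha(h_F)\to\rho_\alpha(E(h))=0$, so we can choose $F_\alpha$ with $\omega_\alpha(h)<\eps_\alpha$. By singularity, $1-h$ is a sum of orthogonal projections in $\ker\sigma$. As $\omega_\alpha$ is normal, some finite subsum $g_\alpha$ satisfies \eqref{E:hump}. This proves the claim.

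There are exactly $\kappa$ triples $(I,m,j)$ in which $I$ is a nonempty finite subset of $\kappa$ and $m,j$ are positive integers. Apply the claim to this index set, with
$$\rho_{(I,m,j)}=\frac1{|I|}\sum_{i\in I}\varphi_i,\qquad\eps_{(I,m,j)}=\frac1{m|I|}.$$
The projections $x_j=\sum_{I,m}g_{(I,m,j)}$ are mutually orthogonal, and
$$\varphi_i\big((x_j)_{F_{(I,m,j)}}\big)>1-\frac1m,\qquad i\in I.$$
For fixed $j$, let $\Phi_j$ be a cluster point of the maps $x\mapsto x_{F_{(I,m,j)}}$ as $I$ and $m$ increase. Then $0\le\Phi_j(x_j)\le1$ and $\varphi_i(\Phi_j(x_j))=1$ for every $i$. So $1-\Phi_j(x_j)$ annihilates each $\supp\varphi_i$, which means that $\Phi_j(x_j)\ge f$. Lemma \ref{T:absorb} now gives $E(x_j)\ge E(f)$. Therefore $1\ge E(x_1+\dots+x_k)\ge kE(f)$ for all $k$, contradicting $E(f)\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:normal}]
(1) $\Rightarrow$ (3): The set of $\psi\in\A_*$ with $\psi\circ E$ normal is a norm-closed $\A$-submodule of $\A_*$. It therefore equals $c\A_*$ for a projection $c\in\A$, and we must show that $c=1$.

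Let $\psi$ be a normal state of $\A$ with $\psi(c)=0$, and let $\omega$ be the normal part of $\psi\circ E$. By uniqueness of the decomposition, $\omega$ is invariant under the unitaries of $\A$. Hence $\omega(x)=\lim\omega(x_F)=\omega(E(x))$ for all $x$. This shows that $\omega|_\A\in c\A_*$, so $\omega(1)=\omega(c)\le\psi(c)=0$. Thus $\psi\circ E$ is singular. If $c\ne1$, this contradicts Lemma \ref{T:hump} for the corner $(1-c)\N(1-c)$.

(3) $\Rightarrow$ (1) is Theorem \ref{T:facts}(1), and (2) $\Rightarrow$ (3) holds because $\N_*$ is norm closed.

(3) $\Rightarrow$ (2): Here we follow \cite{AS}. By (1) and (3), $\varphi_F\to\varphi\circ E$ weakly in $\N_*$. So some convex combination of the $\varphi_F$ is within $\eps$ of $\varphi\circ E$ in norm. If $G$ refines all the partitions involved, then the contraction $\rho\mapsto\rho_G$ sends this combination to $\varphi_G$ and fixes $\varphi\circ E$.

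Finally, proper CEs exist, so a unique CE satisfies (1).
\end{proof}

\begin{remark}
It is asked in \cite[Section 2]{AS} whether there is an improper CE from $\B(L^2(\mathbb T))$ onto $L^\infty(\mathbb T)$. There is. Let $P$ be the projection onto the positive frequencies, and let $C$ be complex conjugation. Since $(CxC)_F=Cx_FC$, a proper CE $E$ takes the same value on the orthogonal projections $P$ and $CPC$. Hence $E(P)\le\frac12$. On the other hand $z^{-n}Pz^n\to1$ strongly. If $\Phi$ is a cluster point of the maps $x\mapsto z^{-n}xz^n$, then $E\circ\Phi$ is a CE that sends $P$ to 1.
\end{remark}

\section{MASAs of arbitrary von Neumann algebras}

We start with an intrinsic test for uniqueness. Its proof runs through the order-theoretic criterion of \cite{PZ}, and condition (b) is the form that aperiodicity in the sense of \cite{KM} takes here. The implication (b) $\Rightarrow$ (a) is known in much greater generality (\cite[Theorem 3.6]{KM}).

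\begin{lemma}\label{T:local}
The following are equivalent:
\begin{enumerate}
\item[(a)] the CE is unique;
\item[(b)] for each $x\in\N$, $\eps>0$, and nonzero projection $p\in\A$, there is a nonzero projection $q\le p$ in $\A$ with $\dist(qxq,\A)<\eps$;
\item[(c)] for each $x\in\N$ and $\eps>0$, there is a possibly infinite family of projections $\{p_t\}\subset\A$ with $\sum p_t=1$ and $\dist(\sum p_txp_t,\A)<\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) $\Rightarrow$ (b): Let $E$ be the CE. For self-adjoint $y$ put $u(y)=\inf\{a\in\A_{sa}\mid a\ge y\}$, the infimum being taken in the Dedekind complete lattice $\A_{sa}$. The map $u$ is sublinear. Given $y$, the Hahn--Banach--Kantorovich theorem provides a linear map $T\le u$ on $\N_{sa}$ with $T(y)=u(y)$. Since $u$ fixes $\A_{sa}$ and is nonpositive on negative operators, $T$ is a positive projection onto $\A_{sa}$. Its complexification is a CE, so $u(y)=E(y)$.

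It follows that some $a\ge y$ in $\A$ fails the inequality $ap\ge(E(y)+\eps)p$. A spectral projection then gives $0\ne q\le p$ with $qyq\le aq\le(E(y)+\eps)q$. This inequality passes to subprojections of $q$ in $\A$. Applying the argument successively to $\pm\operatorname{Re}x$ and $\pm\operatorname{Im}x$ gives $\|q(x-E(x))q\|\le2\eps$ for some nonzero $q\le p$.

(b) $\Rightarrow$ (c): Take a maximal orthogonal family of projections as in (b), for $\eps/2$.

(c) $\Rightarrow$ (a): Suppose $\|\sum p_txp_t-a\|<\eps$ with $a\in\A$. Every CE $E$ satisfies $p_t(E(x)-a)=E(p_txp_t-p_ta)$ for all $t$, so $\|E(x)-a\|\le\eps$.
\end{proof}

The implication (b) $\Rightarrow$ (c) does not use maximality of $\A$. Conversely, any abelian von Neumann subalgebra satisfying (c) is a MASA, since $\sum p_txp_t=x$ when $x$ commutes with $\A$.

We turn to singular extensions of normal states. For separable $\N$ these were obtained type by type in \cite{AS,PV}. Our argument is modelled instead on the marker lemma for aperiodic equivalence relations. In the next two results we assume:
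\begin{equation}\label{E:standing}
\begin{gathered}
\varphi\text{ is a faithful normal $\A$-central state of }\N,\\
\text{and $\A$ contains no nonzero abelian projection.}
\end{gathered}
\end{equation}
By Theorem \ref{T:facts}(2), $\varphi=\varphi\circ E$ for a normal CE $E$. Let $\zeta$ be the GNS vector of $\varphi$, with modular objects $\Delta$, $J$, $\sigma_t$, and set
$$\LL=\{x\in\N\mid 1_{(2,\infty)}(\Delta)x\zeta=0\}.$$
For $a,b\in\A$ we have $axb\zeta=aJb^*Jx\zeta$, and both $a$ and $Jb^*J$ commute with $\Delta^{it}$. So $\LL$ is an $\A$-bimodule containing 1. Moreover
\begin{equation}\label{E:cheap}
\varphi(xx^*)=\|\Delta^{1/2}x\zeta\|^2\le2\varphi(x^*x),\qquad x\in\LL.
\end{equation}
The space $\LL+\LL^*$ is weak* dense in $\N$. Indeed, the elements $\int f(t)\sigma_t(y)\,dt$, with $y\in\N$ and $\hat f(s)=\int f(t)e^{ist}\,dt$ smooth and compactly supported, are weak* dense. Splitting $\hat f$ into parts supported in $(-\infty,\log2]$ and $[-\log2,\infty)$ writes each of them as an element of $\LL+\LL^*$.

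For a projection $q\in\A$, let $l(q)$ be the smallest projection of $\A$ with $l(q)xq=xq$ for all $x\in\LL$. Then $q\le l(q)$, and $l$ preserves suprema.

\begin{lemma}\label{T:marker}
Assume \eqref{E:standing}. For every $\delta>0$ there is a projection $q\in\A$ with $\varphi(q)\le\delta$ and $l(q)=1$.
\end{lemma}

\begin{proof}
We first show that every nonzero projection $p\in\A$ dominates a projection $q\in\A$ with $\varphi(q)<\delta\varphi(p\,l(q))$. Suppose this fails for $p$. For a finite partition $F$ of $p$ in $\A$ put $n_F=\sum_{q\in F}p\,l(q)$. These elements of $\A$ are integer-valued, they increase under refinement, and $\varphi(n_F)\le\delta^{-1}$. Choose $F$ with
$$\varphi(n_F)>\sup_G\varphi(n_G)-\tfrac12\varphi(p).$$
For $G\ge F$, the support of $n_G-n_F$ is dominated by $n_G-n_F$ and increases with $G$. The supremum of these supports thus has measure at most $\frac12\varphi(p)$. So there is a nonzero projection $r\le p$ in $\A$ with $rn_G=rn_F$ for all $G\ge F$. After shrinking $r$, we may assume that $r\le q_0$ for some $q_0\in F$.

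Let $r'\le r$ be a projection in $\A$. Splitting $q_0$ into $r'$ and $q_0-r'$ gives
$$r\,l(r')+r\,l(q_0-r')=r\,l(q_0)=r.$$
Multiplying by $r'\le l(r')$, we get $r'l(q_0-r')=0$, and hence $r'\LL(r-r')=0$. The same holds with $r'$ and $r-r'$ interchanged. Therefore $r\LL r$ commutes with every projection of $\A$, and so lies in $\A$. By density $r\N r\subseteq\A$, contrary to \eqref{E:standing}.

Now take a maximal family of nonzero orthogonal projections $l_i\in\A$ for which there are projections $q_i\in\A$ with $l_i\le l(q_i)$ and $\varphi(q_i)\le\delta\varphi(l_i)$. By what we have shown, $\sum l_i=1$. Put $q=\bigvee q_i$.
\end{proof}

\begin{theorem}\label{T:singular}
Assume \eqref{E:standing}. Then $\varphi|_\A$ extends to a singular state of $\N$.
\end{theorem}

\begin{proof}
Fix $n\ge1$ and use Lemma \ref{T:marker} to find $q_n$ with $\varphi(q_n)\le4^{-n}$ and $l(q_n)=1$. For $x\in\LL q_n$, let $\lambda_x\in L^1(\A,\varphi)$ be the density of the functional $a\mapsto\varphi(x^*ax)$ on $\A$. If $p\in\A$ is a nonzero projection, then $px\neq0$ for some such $x$, and so $p\lambda_x\ne0$. Choose a nonzero projection $r\le p$ in $\A$ on which $\lambda_x$ is bounded below. Replacing $x$ by $\lambda_x^{-1/2}rx$, we obtain $x=rx$ and $\lambda_x=r$. By maximality, 1 is a sum of such projections $r$. Adding finitely many of the corresponding elements gives $x_n\in\LL q_n$ and a projection $r_n\in\A$ with
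$$\varphi(x_n^*ax_n)=\varphi(r_na)\quad(a\in\A),\qquad\varphi(r_n)>1-\tfrac1n.$$
Any weak* cluster point $\omega$ of the functionals $\omega_n=\varphi(x_n^*\,\cdot\,x_n)$ is therefore a state extending $\varphi|_\A$.

To see that $\omega$ is singular, put $b_n=1+E(x_n^*x_n)$ and $y_n=2^{n/2}x_nb_n^{-1/2}\in\LL q_n$. Then $\varphi(b_n)\le2$ and $E(y_n^*y_n)\le2^nq_n$. By \eqref{E:cheap}, $\varphi(y_ny_n^*)\le2^{1-n}$. Let $g_m$ be given by Lemma \ref{T:join} for the sequence $(y_n)_{n\ge m}$. Then $\varphi(g_m)\le2^{2-m}$, so $g_m\to0$ $\sigma$-strongly. For $n\ge m$,
$$\omega_n(1-g_m)=2^{-n}\varphi\big(b_n^{1/2}y_n^*(1-g_m)y_nb_n^{1/2}\big)\le2^{1-n}.$$
Hence $\omega(1-g_m)=0$ for all $m$, and the normal part of $\omega$ vanishes.
\end{proof}

\begin{theorem}\label{T:main}
Let $\A$ be any MASA in any von Neumann algebra $\N$, and consider these conditions:
\begin{enumerate}
\item $\A$ contains abelian projections $\{p_t\}$ with $\sum p_t=1$;
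\item every state extension to $\N$ of a normal state of $\A$ is normal;
\item no singular state of $\N$ is normal on $\A$;
\item every pure state of $\A$ has exactly one state extension to $\N$;
\item there is exactly one CE;
\item there is exactly one CE, and it is normal and faithful;
\item for each $x\in\N$ and $\eps>0$ there are projections $\{p_t\}\subset\A$ with $\sum p_t=1$ and $\dist(\sum p_txp_t,\A)<\eps$.
\end{enumerate}
Then
$$(1)\Leftrightarrow(2)\Leftrightarrow(3)\ \Rightarrow\ (4)\ \Rightarrow\ (5)\Leftrightarrow(6)\Leftrightarrow(7).$$
If $\N$ is type I, or if $\A$ is a direct sum of singly-generated algebras, all seven conditions are equivalent.
\end{theorem}

\begin{proof}
(1) $\Rightarrow$ (2): This is the argument of \cite{AS}. Let $\omega$ be the singular part of a state that is normal on $\A$. Then $\omega|_\A$ is normal. On $p_t\N p_t=\A p_t$ the functional $\omega$ is both normal and singular, so $\omega(1)=\sum\omega(p_t)=0$.

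(2) $\Rightarrow$ (3) is clear.

(3) $\Rightarrow$ (1): If (1) fails, there is a nonzero projection $p\in\A$ such that $\A p$ contains no nonzero abelian projection. A singular state of $p\N p$ composed with $x\mapsto pxp$ is singular on $\N$, so we may assume $p=1$. Take any normal state $\psi$ of $\A$ and any CE $E$. If $\psi\circ E$ is singular, then (3) fails. Otherwise its normal part is nonzero and $\A$-central. Compressing by the support of this normal part puts us in the situation \eqref{E:standing}, and (3) fails by Theorem \ref{T:singular}.

(1) $\Rightarrow$ (4): For separable preduals this is in \cite{PV}. We replace the measurable selection used there by Gleason's theorem \cite{G}: a continuous map of a compact Hausdorff space onto a Stonean space has a continuous section.

It suffices to pave a self-adjoint $x$. Subtracting $\sum p_txp_t\in\A$, we may assume that $p_txp_t=0$ for all $t$ in the index set $T$. The algebra $\N$ is type I. Write its center as $C(X)$, choose an abelian projection $e$ of central support 1, and choose $v_t$ with $v_tv_t^*=p_t$ and $v_t^*v_t\le e$. Define $x_{st}\in C(X)$ by $x_{st}e=v_s^*xv_t$. For $\chi\in X$ and finite $S\subseteq T$, the matrix $x_S(\chi)=[x_{st}(\chi)]_{s,t\in S}$ is self-adjoint with zero diagonal and norm at most $\|x\|$.

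Given $\eps$, take $r$ as in Theorem \ref{T:facts}(5). Consider the pairs $(\chi,c)\in X\times\{1,\dots,r\}^T$ such that $\|x_S(\chi)\|\le\eps\|x\|$ for each finite $S$ on which $c$ is constant. They form a closed set, which projects onto $X$ by Theorem \ref{T:facts}(5) and compactness. Let $\chi\mapsto c_\chi$ be a continuous section, and let $z_{t,k}\in C(X)$ be the indicator function of $\{\chi\mid c_\chi(t)=k\}$. The projections $P_k=\sum_tz_{t,k}p_t\in\A$ have sum 1. The compression of $P_kxP_k$ by $\sum_{t\in S}p_t$ is $\sum_{s,t\in S}v_sz_{s,k}x_{st}z_{t,k}v_t^*$, which has norm at most $\eps\|x\|$. Thus $\|P_kxP_k\|\le\eps\|x\|$, and Theorem \ref{T:facts}(4) applies.

(4) $\Rightarrow$ (5) is Theorem \ref{T:facts}(4). The equivalence of (5), (6), (7) follows from Theorem \ref{T:normal} and Lemma \ref{T:local}.

If $\N$ is type I, then (6) $\Rightarrow$ (1) by Theorem \ref{T:facts}(3).

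Finally, let $\A$ be a direct sum of singly-generated algebras, and suppose that (5) holds but (1) fails. Condition (7) passes to corners by projections of $\A$. We may therefore assume that $\A$ has no nonzero abelian projection, has a faithful normal state $\psi$, and is generated by partitions $F_1\le F_2\le\cdots$. The unique CE $E$ is normal and faithful, so $\varphi=\psi\circ E$ satisfies \eqref{E:standing}. Let $\omega$ be a singular extension of $\psi$, from Theorem \ref{T:singular}.

As in \cite[Theorem 4.4]{AS}, take a weak* cluster point $\omega'$ of $(\omega_{F_n})$. It extends $\psi$. It is singular, because it kills each projection killed by the singular state $\sum_n 2^{-n}\omega_{F_n}$. For $b$ in the span of $\bigcup F_n$ we have $\omega'(bx)=\omega'(xb)$, and so
$$|\omega'(ax-xa)|\le2\|x\|\,\psi(|a-b|^2)^{1/2},\qquad a\in\A,\ x\in\N.$$
The right side can be made arbitrarily small, so $\omega'$ is $\A$-central. Theorem \ref{T:facts}(2) now forces $\omega'=\varphi$, which is impossible because $\varphi$ is normal.
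\end{proof}

\section{Uniqueness does not imply the Kadison--Singer property}

Neither of the two one-way implications in Theorem \ref{T:main} can be reversed. For the first this is due to Popa \cite{Po}, and we will determine exactly which algebras $\A$ can occur in a counterexample. The second is the main concern of this section.

Our examples use Shlyakhtenko's operator-valued semicircular systems \cite{Sh}, in the following form. Let $\B$ be an abelian von Neumann algebra with a faithful normal finite trace $\Tr$. Let $\eta:\B\to\B$ be a normal positive map with $\Tr(\eta(b)b')=\Tr(b\eta(b'))$. Then $\B$ acts faithfully and normally on a Fock space $\F$, which carries a bounded creation operator $\ell$ with
$$\ell^*b\ell=\eta(b),\qquad b\in\B.$$
Compression to the vacuum summand $L^2(\B)$ is a normal map $E$. It is the identity on $\B$, and it kills each product that begins with $b\ell$ or ends with $\ell^*b$, for $b\in\B$. Put $s=\ell+\ell^*$ and $\M=W^*(\B,s)$. On $\M$, the map $E$ is a faithful normal conditional expectation onto $\B$, and $\Tr\circ E$ is a trace. Note that $E(s)=0$ and $E(sbs)=\eta(b)$.

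The next estimate is of the type familiar from Powers averaging. Free independence was used for paving in \cite{Po,PV}.

\begin{lemma}\label{T:free}
Let $\B_0\subseteq\B$ be a unital von Neumann subalgebra with $\eta(\B_0)\subseteq\B_0$. Let $q\in\B$ be a projection with $\eta(qb)\le\eps\eta(b)$ for all positive $b\in\B_0$. Then
$$\|q(y-E(y))q\|\le4\sqrt\eps\,\|y\|,\qquad y\in W^*(\B_0,s).$$
\end{lemma}

\begin{proof}
Let $R$ be the projection onto the closed span of $\B_0\ell\F$, and put $P=1-R$. Then $P$ commutes with $\B_0$, and $Pb\ell=0=\ell^*bP$ for $b\in\B_0$. Using $\ell^*b\ell=\eta(b)$, every word in $\B_0,\ell,\ell^*$ reduces to one that lies in $\B_0$, begins with $b\ell$, or ends with $\ell^*b$, where $b\in\B_0$. By normality it follows that $E(y)\in\B_0$ and $PyP=E(y)P$ for $y\in W^*(\B_0,s)$.

The map $b\mapsto\eps\eta(b)-\eta(qb)$ is positive on the abelian algebra $\B_0$, hence completely positive. So for a finite sum $v=\sum b_i\ell v_i$, with $b_i\in\B_0$ and $v_i\in\F$,
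$$\|qv\|^2=\sum_{i,j}\langle\eta(qb_j^*b_i)v_i,v_j\rangle\le\eps\sum_{i,j}\langle\eta(b_j^*b_i)v_i,v_j\rangle=\eps\|v\|^2.$$
Thus $\|qR\|\le\sqrt\eps$. With $y'=y-E(y)$ we have $Py'P=0$, so $qy'q=qRy'q+qPy'Rq$. This has norm at most $2\sqrt\eps\,\|y'\|\le4\sqrt\eps\,\|y\|$.
\end{proof}

Since $\M$ has a faithful normal finite trace, each of its elements is the strong limit of a bounded \textit{sequence} from any weak* dense *-subalgebra. Each element therefore involves only countably many of any given set of generators.

\begin{corollary}\label{T:sharp}
For an abelian von Neumann algebra $\A$, the following are equivalent:
\begin{enumerate}
\item[(a)] whenever $\A$ is embedded as a MASA with a unique CE, it contains abelian projections with sum $1$;
\item[(b)] $\A$ is a direct sum of singly-generated algebras.
\end{enumerate}
\end{corollary}

\begin{proof}
Theorem \ref{T:main} gives (b) $\Rightarrow$ (a). If (b) fails, Maharam's theorem \cite{M} gives $\A=\A_1\oplus\B$, where $\B=L^\infty(\{0,1\}^\kappa)$ for the fair product measure and $\kappa$ is uncountable. Let $\Tr$ be the integral, and take $\eta=\Tr(\cdot)1$. Any $y\in\M$ lies in $W^*(\B_0,s)$, where $\B_0$ is generated by countably many coordinates. Let $F$ be the partition generated by $m$ other coordinates. Lemma \ref{T:free} applies to each $q\in F$ with $\eps=2^{-m}$, so $\|y_F-E(y)\|\le4\cdot2^{-m/2}\|y\|$. Hence $\A$ is a MASA in $\A_1\oplus\M$ with the Kadison--Singer property. For a nonzero projection $q\in\B$ we have $E(qsq)=0$ and $E((qsq)^2)=\Tr(q)q\ne0$. So $qsq\notin\B$, and $q$ is not abelian.
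\end{proof}

To separate infinite paving from finite paving, we use a game. A player produces a string of $m$ bits. At each step the player may either write 0 or toss a fair coin. Thus a \textit{strategy} is a function $f$ from strings of length less than $m$ to $\{0,\frac12\}$, giving the probability that the next bit is 1. It determines a probability measure $\pi_f$ on $\{0,1\}^m$. No strategy makes a run of 1's likely. Nevertheless, the next lemma will let the player reach some piece of any finite measurable partition with high probability. The idea comes from the impossibility of deterministic extraction from Santha--Vazirani sources \cite{SV}, and the inequality in the proof is a case of the Chebyshev--Harris correlation inequality.

\begin{lemma}\label{T:game}
Given $w_1,\dots,w_r:\{0,1\}^m\to[0,1]$, there are strategies $f_1,\dots,f_r$ with
$$\prod_{j=1}^r\int w_j\,d\pi_{f_j}\le2^{-m}\sum_{t\in\{0,1\}^m}\prod_{j=1}^rw_j(t).$$
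\end{lemma}

\begin{proof}
Extend $w_j$ to shorter strings by
$$w_j(t)=\min\big\{w_j(t0),\tfrac12(w_j(t0)+w_j(t1))\big\}.$$
Let $f_j(t)$ be $0$ if the first term attains the minimum, and $\frac12$ otherwise. Then $\int w_j\,d\pi_{f_j}=w_j(\emptyset)$. For fixed $t$ put $h_j=w_j(t0)-w_j(t)\ge0$, so that $w_j(t)-h_j=\min\{w_j(t0),w_j(t1)\}$. Expanding the products, in which the terms of odd degree in the $h_j$ cancel, we find
$$2\prod_jw_j(t)\le\prod_j(w_j(t)+h_j)+\prod_j(w_j(t)-h_j)\le\prod_jw_j(t0)+\prod_jw_j(t1).$$
Now iterate, starting from the empty string.
\end{proof}

\begin{theorem}\label{T:example}
There is a $\mathrm{II}_1$ factor $\N$ with a MASA $\A\cong L^\infty(\{0,1\}^{\omega_1})$ such that:
\begin{enumerate}
\item there is exactly one CE $E:\N\to\A$;
\item for every nonzero projection $z\in\A$ and every $\delta>0$, there is $g\in z\N z$ with $0\le g\le1$, $\|E(g)\|\le\delta$, and $\|g_F\|=1$ for all $F\in W$.
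\end{enumerate}
Consequently, the pure states of $\A$ that have more than one state extension are weak* dense among all pure states.
\end{theorem}

\begin{proof}
\textit{Step 1: Fair coins driven by a random strategy.} For $\alpha<\omega_1$, let $C_\alpha$ be the set of continuous functions $\{0,1\}^\alpha\to\{0,\frac12\}$. It is countable because $\alpha$ is. Define a random function $\theta_\alpha$ as follows. Choose $f\in C_\alpha$ from a distribution that charges every point. Then let $\theta_\alpha=f$ with probability $\frac14$, and $\theta_\alpha=(2-f)/3$ with probability $\frac34$. So $\theta_\alpha$ ranges over countably many functions $\{0,1\}^\alpha\to[0,\frac23]$, it equals each member of $C_\alpha$ with positive probability, and its mean at every point is $\frac12$.

Let $u_\alpha$ be uniform on $[0,1]$, and take all the $\theta_\alpha$ and $u_\alpha$ independent. Define bits $\xi_\alpha$ recursively by
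$$\xi_\alpha=1\iff u_\alpha<\theta_\alpha\big((\xi_\gamma)_{\gamma<\alpha}\big).$$
Let $\Sigma_\beta$ be the $\sigma$-algebra generated by the $\theta_\alpha,u_\alpha$ with $\alpha<\beta$. Then $\xi_\alpha$ is $\Sigma_{\alpha+1}$-measurable, and $\Ex(\xi_\alpha\mid\Sigma_\alpha)=\frac12$. Hence for each $\beta$ the variables $(\xi_\alpha)_{\alpha\ge\beta}$ are independent fair bits, jointly independent of $\Sigma_\beta$.

Let $\A$ and $\D$ be the $L^\infty$ algebras generated by all the $\xi_\alpha$ and by all the $\theta_\alpha$, respectively. Write $\Ex_\A$, $\Ex_\D$ for the probabilistic conditional expectations. Let $\A_\beta$, $\D_\beta$ be the subalgebras generated by the variables with $\alpha<\beta$. Each of the families $(\theta_\alpha)_{\alpha\ge\beta}$ and $(\xi_\alpha)_{\alpha\ge\beta}$ is independent of $\Sigma_\beta$, so
\begin{equation}\label{E:adapted}
\Ex_\D(\A_\beta)\subseteq\D_\beta,\qquad\Ex_\A(\D_\beta)\subseteq\A_\beta.
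\end{equation}
Given $\Sigma_\alpha$ and all the $\theta$'s, the probability that $\xi_\alpha=1$ is at most $\frac23$. By successive conditioning, the projection $q_{\beta,m}=\xi_\beta\xi_{\beta+1}\cdots\xi_{\beta+m-1}\in\A$ satisfies
\begin{equation}\label{E:run}
\Ex_\D(q_{\beta,m}a)\le(2/3)^m\,\Ex_\D(a),\qquad0\le a\in\A_\beta.
\end{equation}

\smallskip
\textit{Step 2: The factor, and the proof of (1).} Put $\B=\A\oplus\bigoplus_{n\ge1}\D$. Let $e$ be the unit of $\A$, and let $e_n$ be the unit of the $n$th copy of $\D$. Define
\begin{align*}
\Tr(a,(d_n))&=\Ex(a)+\sum_n2^{-n}\Ex(d_n),\\
\eta(a,(d_n))&=\Big(\Ex(a)e+\sum_n2^{-n}\Ex_\A(d_n),\ (\Ex_\D(a))_{n\ge1}\Big).
\end{align*}
The map $\eta$ is normal and positive. It is symmetric, because
$$\Tr\big(\eta(a,(d_n))\,(a',(d_n'))\big)=\Ex(a)\Ex(a')+\sum_n2^{-n}\Ex(d_na'+ad_n').$$
Form $\M$, $s$ and $E$ as above, and let $\N=e\M e$. Then $E$ maps $\N$ onto $\A$.

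By \eqref{E:adapted}, $\B_\beta=\A_\beta\oplus\bigoplus_n\D_\beta$ is invariant under $\eta$. By \eqref{E:run} and its integrated form, $\eta(q_{\beta,m}b)\le(2/3)^m\eta(b)$ for $0\le b\in\B_\beta$. Given $y\in\N$ and a nonzero projection $p\in\A$, choose $\beta<\omega_1$ with $y\in W^*(\B_\beta,s)$ and $p\in\A_\beta$. The projection $q=pq_{\beta,m}$ is nonzero by independence, and Lemma \ref{T:free} gives
$$\|q(y-E(y))q\|\le4(2/3)^{m/2}\|y\|.$$
By Lemma \ref{T:local} and the comment after it, $\A$ is a MASA in $\N$ with a unique CE.

A central projection $z$ of $\N$ lies in $\A$ and commutes with $ese$. Hence
$$0=E\big((e-z)szs(e-z)\big)=(e-z)\eta(z)=\Ex(z)(e-z),$$
so $z$ is $0$ or $e$. Thus $\N$ is an infinite-dimensional finite factor.

\smallskip
\textit{Step 3: Steering into a piece of a partition.} Fix a nonzero projection $z\in\A$, and choose $\beta<\omega_1$ with $z\in\A_\beta$. Let $\mathcal Z$ be the countable set of nonzero projections $zc$, where $c$ is a cylinder prescribing finitely many $\xi_\alpha$ with $\alpha<\beta$. We claim that for any $F=\{p_1,\dots,p_r\}\in W$ and $\eps>0$, there are an index $j$, an element $a\in\mathcal Z$, and a nonzero projection $d\in\D$ with
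\begin{equation}\label{E:steer}
\Ex(ad)=\Ex(a)\Ex(d),\qquad\Ex\big((e-p_j)ad\big)\le\eps\,\Ex(ad).
\end{equation}

Work first with the probability measure conditioned on $z$. The conditional expectation of $e-p_j$ onto a finite set of coordinates $\xi_\alpha$ converges boundedly in $L^2$ to $e-p_j$ as the set increases. Since $\prod_j(e-p_j)=0$, there is a finite set for which the product of these $r$ conditional expectations has mean less than $\eps^r$. Let $\alpha_1<\dots<\alpha_m$ be its members that are at least $\beta$. The vector $\xi'=(\xi_{\alpha_1},\dots,\xi_{\alpha_m})$ is uniform and independent of $\A_\beta$. Fixing suitable values of the remaining coordinates in the set, we obtain $a\in\mathcal Z$ such that
$$2^{-m}\sum_{t\in\{0,1\}^m}\prod_jw_j(t)<\eps^r,\qquad\text{where}\quad w_j(t)=\frac{\Ex((e-p_j)a\mid\xi'=t)}{\Ex(a)}.$$
By Lemma \ref{T:game} there are an index $j$ and a strategy $f$ with $\int w_j\,d\pi_f<\eps$.

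Let $d$ be the indicator of the event that, for each $i\le m$, $\theta_{\alpha_i}$ is the function $x\mapsto f(x_{\alpha_1},\dots,x_{\alpha_{i-1}})$. These functions belong to $C_{\alpha_i}$, so $d\ne0$. Conditioning on $d$ freezes the $\theta_{\alpha_i}$ and leaves the joint law of the other $\theta_\alpha$ and all the $u_\alpha$ unchanged. Under this conditioning, the probability that $\xi_\alpha=1$, given the earlier bits, is $f(\xi_{\alpha_1},\dots,\xi_{\alpha_{i-1}})$ if $\alpha=\alpha_i$, and is $\frac12$ otherwise. By transfinite induction, such one-step probabilities determine the law of $(\xi_\alpha)$. The measure with density $2^m\pi_f(\{\xi'\})$ relative to the fair product measure has the same one-step probabilities. Therefore
$$\Ex(bd)=\Ex(d)\sum_t\pi_f(\{t\})\,\Ex(b\mid\xi'=t),\qquad b\in\A.$$
Taking $b=a$ and $b=(e-p_j)a$ proves \eqref{E:steer}.

\smallskip
\textit{Step 4: The proof of (2).} List $\mathcal Z$ as $(a_k)_{k\ge1}$, with each element repeated infinitely often. Put $K_k=k/\Ex(a_k)$, and choose integers $n_k\geq 1$ with $\sum_kK_k2^{-n_k}\le\delta$. Define
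$$y_k=K_k^{1/2}a_k\,s\,e_{n_k}\in z\M.$$
Since $\eta(e_n)=2^{-n}e$, we have $E(y_ky_k^*)=K_k2^{-n_k}a_k$. So the element $g$ that Lemma \ref{T:join} associates with $(y_k)$ lies in $z\N z$ and satisfies $\|E(g)\|\le\delta$.

Let $F\in W$ and $\eps>0$, and take $j,a,d$ as in \eqref{E:steer}. Choose $k>1/\eps$ with $a_k=a$. Let $d'$ be the projection $d$ placed in the $n_k$th copy of $\D$, and consider $v=y_kd'$ as a vector in $L^2(\M,\Tr\circ E)$. For $b\in\A$,
$$\langle bv,v\rangle=K_k\Tr(d'\eta(ba))=K_k2^{-n_k}\Ex(bad).$$
Also $\|d'\|_2^2=2^{-n_k}\Ex(d)$. Hence \eqref{E:steer} gives
$$\|v\|_2^2=k\|d'\|_2^2>0,\qquad\|v-p_jv\|_2^2\le\eps\|v\|_2^2.$$
From $y_k^*(1-g)y_k\le1$ we get
$$\|v-gv\|_2^2\le\langle(1-g)v,v\rangle\le\|d'\|_2^2\le\eps\|v\|_2^2.$$
Together these yield $\|v-p_jgp_jv\|_2\le3\sqrt\eps\,\|v\|_2$, so $\|g_F\|\ge1-3\sqrt\eps$. As $\eps$ was arbitrary, (2) follows.

\smallskip
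\textit{Step 5: Pure states.} Take $z$ and $g$ as in (2), with $\delta<1$. No finite family of projections $p\in\A$ with $\|pgp\|<1$ has supremum $e$. By compactness of the spectrum of $\A$, there is a pure state $\rho$ of $\A$ such that $\|pgp\|=1$ for each projection $p$ with $\rho(p)=1$. In particular $\rho(z)=1$. For each such $p$, choose a state of $\N$ that takes the value 1 at both $p$ and $g$. As $p$ decreases, these states cluster at an extension of $\rho$ whose value at $g$ is 1. The extension $\rho\circ E$ has value at most $\delta$ at $g$. Since $z$ was arbitrary, such $\rho$ are dense.
\end{proof}

By Theorem \ref{T:main}, $\aleph_1$ is the least possible number of generators for a MASA as in Theorem \ref{T:example}. In this example some pure states do extend uniquely: the estimate in Step 2 shows this for any $\rho$ with $\rho(\xi_\alpha)=1$ for all $\alpha$. We have not decided whether every MASA with a unique CE has at least one pure state with a unique extension.

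\end{document}
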